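\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notat}[thm]{Notation}
\newtheorem{ex}[thm]{Example}

\newcommand{\lra}{\longrightarrow}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\MM}{\mathfrak{m}}
\newcommand{\NN}{\mathfrak{n}}
\newcommand{\mac}[1]{^{\langle #1\rangle}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\coker}{coker}

\title[The Hilbert Function of a Buchsbaum Scheme]{The Hilbert Function of an Arithmetically Buchsbaum Scheme}
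\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

Abstract: We prove the analogue of Macaulay's theorem for Buchsbaum algebras. In every dimension,
codimension and characteristic, we determine which Hilbert functions occur together with which local
cohomology modules. The necessary conditions that follow from a theorem of Novik and Swartz turn out to be
sufficient. Among the Buchsbaum algebras with given Hilbert function and cohomology there is one with the
largest graded Betti numbers, and these algebras form a connected subset of the Hilbert scheme. For curves
in any projective space, we obtain the complete list of the deficiency modules of the arithmetically
Buchsbaum curves whose general hyperplane section has a given $h$-vector. Except near the boundary of the
admissible region, we realize them by reduced unions of lines. We deduce a sharp bound on the deficiency
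in terms of the degree, and we construct smooth curves that attain its order of growth.

\bigskip

The Hilbert functions of arithmetically Cohen-Macaulay schemes are completely understood. Cutting with
general hyperplanes reduces the problem to Artinian algebras, and Macaulay's theorem gives the answer:
$(1,h_1,\ldots,h_s)$ is the $h$-vector of such a scheme exactly when $0\leq h_{j+1}\leq h_j\mac{j}$ for
$j\geq 1$ (see \cite{BH}, Sections 4.2 and 4.3). Arithmetically Buchsbaum schemes form the next class to
consider. Their deficiency modules are graded vector spaces, so these too are numerical invariants. One
would like to know which Hilbert functions and deficiency modules occur together. For a curve, this amounts
to asking which deficiency modules are compatible with a given $h$-vector of the general hyperplane
section.

In codimension two the question is settled by the structure theorems of M.~Amasaki \cite{A} and
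M.-C.~Chang \cite{C}; see also the work of G.~Bolondi and J.~Migliore \cite{BM}. U.~Nagel \cite{N}
characterized arithmetically Buchsbaum schemes of any codimension by the shape of a locally free
resolution, but this does not tell which numerical data occur. E.~Gorla \cite{G} bounded the deficiency
module of a Buchsbaum curve of any codimension in terms of its general hyperplane section, and gave
existence results in $\PP^3$. I.~Novik and E.~Swartz \cite{NS} proved that the local cohomology of a
Buchsbaum module contributes to the socle of its Artinian reductions, and deduced inequalities of Macaulay
type for face rings. Converses of a combinatorial nature are due to S.~Murai \cite{Mu}, for
two-dimensional simplicial complexes, and to J.~Browder and S.~Klee \cite{BK}, for simplicial posets, whose
face rings are not standard graded. Here we solve the problem for all standard graded Buchsbaum algebras.

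{\em Section 1} fixes the notation and states the results that we quote. In {\em Section 2} we build a
Buchsbaum algebra, called a model, out of any Artinian algebra with a large enough socle
(Proposition~\ref{model}). This gives the converse of the theorem of Novik and Swartz. Every Buchsbaum
algebra degenerates to a model with the same cohomology (Theorem~\ref{degen}). The arguments are
elementary, and they build on ideas of S.~Goto (see Remark~\ref{credit}).

{\em Section 3} contains the main results. The Hilbert function and the local cohomology of an algebra
determine two sequences of integers $(g_j)$ and $(s_j)$; in the Cohen-Macaulay case, $g$ is the $h$-vector
and $s=0$. Theorem~\ref{main} says that, apart from the obvious initial conditions, the inequalities
$$g_j\geq 0,\qquad g_{j+1}+s_{j+1}\leq g_j\mac{j}$$
characterize the data that come from Buchsbaum algebras. Theorem~\ref{betti} extends to Buchsbaum algebras
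the theorem of Bigatti, Hulett and Pardue on maximal Betti numbers. Theorem~\ref{conn} shows that any two
Buchsbaum algebras with the same data are connected through Buchsbaum algebras with those data.

In {\em Section 4} we specialize to curves. Corollary~\ref{curves} lists the deficiency modules that are
compatible with a given $h$-vector of the general hyperplane section. As a byproduct, we find that the
bounds of \cite{G} cannot always be attained in all degrees at once (Example~\ref{counter}).

Our models are supported on a linear space, as are the algebras in Macaulay's theorem. This is sometimes
unavoidable, already for surfaces (Example~\ref{surface}). In {\em Section 5} we realize the data of
curves by reduced unions of lines, provided that the inequalities hold with a margin of lower order
(Theorem~\ref{lines}). We do not know whether the margin can be removed. Finally, we show that the
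largest deficiency of a smooth Buchsbaum curve of degree at most $\delta$ and codimension $c$ has order
$\delta^{(c-1)/c}$ (Theorem~\ref{smooth}). We do not classify the data of integral schemes.

\section{Preliminaries and Notation}

The field $k$ is algebraically closed, of any characteristic. Fix $c,d\geq 1$, and set
$$P=k[x_1,\ldots,x_d],\qquad R=k[y_1,\ldots,y_c],\qquad S=R\otimes_k P,$$
with the standard grading. We write $(x)\subset P$, $\NN\subset R$ and $\MM\subset S$ for the irrelevant
ideals, and put $U=P_1$ and $V=S_1$. All modules and maps are graded. The Hilbert series of a module $M$
is $H_M(z)$.

An {\em algebra} is a graded quotient $A=S/I$ of Krull dimension $d$. We allow $I$ to contain linear
forms. We say that $A$ is {\em Buchsbaum} if the local ring $A_\MM$ is Buchsbaum, and that a projective
scheme is {\em arithmetically Buchsbaum} if its coordinate ring is Buchsbaum. We will only use the
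following characterization.

\begin{thm}[\cite{SV}, Theorem I.2.15 and Corollary I.2.16]\label{criterion}
An algebra $A$ is Buchsbaum if and only if the canonical map $\Ext^i_S(k,A)\to H^i_\MM(A)$ is surjective
for all $i<d$.
\end{thm}

In that case $H^i_\MM(A)$ is a finite-dimensional vector space killed by $\MM$, for $i<d$. We compute
$\Ext_S(k,A)$ and $\Ext_P(k,A)$ with the Koszul complexes $\Hom_k(\Lambda^\bullet V,A)$ and
$\Hom_k(\Lambda^\bullet U,A)$. If $A$ is finite over $P$, then $H^i_\MM(A)=H^i_{(x)}(A)$, and the canonical
map factors as
\begin{equation}\label{factor}
\Ext^i_S(k,A)\lra\Ext^i_P(k,A)\lra H^i_{(x)}(A),
\end{equation}
where the first arrow restricts a cocycle from $\Lambda^iV$ to $\Lambda^iU$.

Let $K_p=\Lambda^pU\otimes P$ be the terms of the Koszul resolution of $k$ over $P$, with differential
$\partial$. For $0\leq i<d$, let $E_i=\coker(K_{i+1}\to K_i)$. Thus $E_0=k$, and $E_1=(x)$ if $d\geq 2$.
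The module $E_i$ is minimally generated by $\Lambda^iU$, in degree $i$. Its Hilbert series is
$e_i(z)/(1-z)^d$, where
$$e_i(z)=\sum_{p=i}^d(-1)^{p-i}\binom{d}{p}z^p.$$

\begin{lemma}\label{syz}
Let $0\leq i<d$.
\begin{enumerate}
\item $H^i_{(x)}(E_i)=k$, in degree $0$, and $H^p_{(x)}(E_i)=0$ for the other $p<d$.
\item The inclusion $\tau:\Lambda^iU\to E_i$ is a cocycle, and its class maps to a generator of
$H^i_{(x)}(E_i)$.
\item Every homomorphism $E_i\to P$, of any degree, has image in $(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $i=0$ is clear. For $i>0$, (1) follows from the exact sequence
$0\to E_i\to K_{i-1}\to\cdots\to K_0\to k\to 0$. Up to sign, the class of $\tau$ is the image of the
identity of $k$ under the connecting maps of this sequence. Connecting maps commute with the canonical
maps to local cohomology, which gives (2). The dual Koszul complex is exact at $K_i^*$, because $i<d$.
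Hence $\Hom_P(E_i,P)=\partial^*K_{i-1}^*\subseteq (x)K_i^*$, which is (3).
\end{proof}

\begin{notat}\label{data}
By {\em numerical data} we mean a power series $H(z)$ with integer coefficients, together with Laurent
polynomials $b_0(z),\ldots,b_{d-1}(z)$ with non-negative integer coefficients. The data of a Buchsbaum
algebra $A$ are the Hilbert series $H$ of $A$ and the Hilbert series $b_i$ of $H^i_\MM(A)$. Coordinate
rings of schemes are the algebras with $b_0=0$. To any data we attach
\begin{align*}
g(z)&=\sum_j g_jz^j=(1-z)^dH(z)-\sum_{i<d}b_i(z)e_i(z),\\
s(z)&=\sum_j s_jz^j=\sum_{i<d}\binom{d}{i}z^ib_i(z).
\end{align*}
We also fix graded vector spaces $T_i$ with Hilbert series $b_i$, and put
$$N=\bigoplus_{i<d}T_i\otimes E_i,\qquad W=N/(x)N=\bigoplus_{i<d}T_i\otimes\Lambda^iU.$$
Then $s(z)$ is the Hilbert series of $W$.
\end{notat}

Let $j\geq 1$. If $a=\binom{a_j}{j}+\cdots+\binom{a_l}{l}$ with $a_j>\cdots>a_l\geq l\geq 1$, then
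$a\mac{j}=\binom{a_j+1}{j+1}+\cdots+\binom{a_l+1}{l+1}$; also $0\mac{j}=0$. It is convenient to set
$1\mac{0}=c$. Macaulay's theorem (\cite{BH}, Section 4.2) says that if $J_j\subseteq R_j$ is a subspace of
codimension $a$, then $R_1J_j$ has codimension at most $a\mac{j}$ in $R_{j+1}$. If $J_j$ is a lexicographic
segment, for $y_1>\cdots>y_c$, then so is $R_1J_j$, and equality holds.

\begin{thm}[Bigatti \cite{B}, Hulett \cite{Hu}, Pardue \cite{Pa}]\label{bhp}
Let $J\subset R$ be a homogeneous ideal, and let $L$ be the lexicographic ideal with the same Hilbert
function. The graded Betti numbers of $L$ are at least those of $J$. More precisely, $J$ is joined to $L$
by a finite chain of families of ideals with constant Hilbert function, over irreducible bases, all of
whose members have graded Betti numbers at least those of $J$.
\end{thm}

The chain is the one by which Pardue proves the first statement. It consists of changes of coordinates,
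degenerations to initial ideals, and specializations of polarizations along regular sequences of linear
forms.

\section{Buchsbaum algebras and their Artinian reductions}

An Artinian quotient $B$ of $R$ is the Artinian reduction of the Cohen-Macaulay algebra $B\otimes P$. To
create cohomology, we impose Koszul relations on socle elements of $B$. The simplest instance is well
known.

\begin{ex}
Let $c=d=2$ and $B=R/\NN^2$. Imposing the Koszul relation on the socle elements $y_1,y_2$ gives the ideal
$(y_1^2,\,y_1y_2,\,y_2^2,\,x_1y_2-x_2y_1)$. It defines a double line on a smooth quadric. This curve is a
limit of pairs of skew lines, and it has the same deficiency module $k$.
\end{ex}

\begin{defn}
Let $B\neq 0$ be a graded Artinian quotient of $R$. A {\em frame} in $B$ is an injective graded linear map
$\iota:W\to\soc B\cap\NN B$. Let $Q\subset B\otimes P$ be the image of
$$\bigoplus_{i<d}T_i\otimes K_{i+1}\stackrel{\partial}{\lra}\bigoplus_{i<d}T_i\otimes K_i=W\otimes P
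\stackrel{\iota}{\lra}B\otimes P.$$
It is a $P$-submodule killed by $\NN$, hence an ideal. The {\em model} attached to the frame is
$$A(B,\iota)=(B\otimes P)/Q.$$
\end{defn}

\begin{prop}\label{model}
The model $A=A(B,\iota)$ is a Buchsbaum algebra of dimension $d$, with $A/(x)A=B$ and
$H^i_\MM(A)\cong T_i$ for $i<d$. Its polynomial $g(z)$ is the Hilbert series of $B/\iota(W)$.
\end{prop}

\begin{proof}
Since $Q\subseteq B\otimes(x)$, we have $A/(x)A=B$. Since $\iota$ is injective, the image of
$\iota(W)\otimes P$ in $A$ is isomorphic to $N$. It is an ideal killed by $\NN$, and we have an exact
sequence of $S$-modules
$$0\lra N\lra A\lra (B/\iota(W))\otimes P\lra 0.$$
The last term is a non-zero free $P$-module. So $A$ has dimension $d$, and $g(z)$ is as stated. By
Lemma~\ref{syz}, $H^i_\MM(A)=H^i_{(x)}(N)=T_i$ for $i<d$.

Let $\xi\in T_i$. Extend the cocycle $\xi\otimes\tau:\Lambda^iU\to N$ to $\Lambda^iV$, by sending to zero
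every product of variables that involves some $y_l$. The extension is a cocycle, because $\NN N=0$. By
(\ref{factor}) and Lemma~\ref{syz}, the classes of these cocycles map onto $H^i_\MM(A)$. Hence $A$ is
Buchsbaum, by Theorem~\ref{criterion}.
\end{proof}

We show next that nothing numerical is lost by looking only at models.

\begin{thm}\label{degen}
Let $A$ be a Buchsbaum algebra, and choose coordinates so that $A$ is finite over $P$. Put $B=A/(x)A$ and
$T_i=H^i_\MM(A)$. There is a frame $\iota$ in $B$ such that
$$\gr_{(x)}A=\bigoplus_{p\geq 0}(x)^pA/(x)^{p+1}A=A(B,\iota),$$
as quotients of $S$. In particular, $A$ degenerates flatly to a model with the same numerical data.
\end{thm}

\begin{proof}
For each element $\xi$ of a homogeneous basis of $T_i$, use Theorem~\ref{criterion} to choose a homogeneous
cocycle $\zeta_\xi:\Lambda^iV\to A$ that represents it. The restrictions of these cocycles to the spaces
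$\Lambda^iU$ define a $P$-linear map
$$\varphi:N\lra A.$$
By (\ref{factor}) and Lemma~\ref{syz}, $\varphi$ induces an isomorphism on $H^p_{(x)}$ for all $p<d$.
Let $\omega$ be an exterior product of $i$ of the variables $x_1,\ldots,x_d$. The cocycle condition,
evaluated at $y_l\wedge\omega$, shows that $y_l\,\zeta_\xi(\omega)\in(x)A$. Therefore the reduction of
$\varphi$ modulo $(x)$ is a map $\iota:W\to\soc B$.

{\bf Claim.} {\em The map $\varphi$ is injective, and $A=\varphi(N)\oplus F$ for a free $P$-module $F$.}

Lift a homogeneous basis of $B/\iota(W)$ to $A$, and let $F$ be the free $P$-module on that basis. By
Nakayama's lemma we get an exact sequence
$$0\lra G\lra N\oplus F\lra A\lra 0,\qquad G\subseteq N\oplus(x)F.$$
The surjection induces an isomorphism on $H^p_{(x)}$ for $p<d$. So $H^p_{(x)}(G)=0$ for $p<d$, and
$H^d_{(x)}(G)\to H^d_{(x)}(N\oplus F)$ is injective. The first fact says that $G$ is free. By local
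duality, the second says that $\Hom_P(N\oplus F,P)\to\Hom_P(G,P)$ is surjective. Hence there is a
retraction $\rho:N\oplus F\to G$. Lemma~\ref{syz}(3) gives $\rho(N)\subseteq(x)G$. Then
$G=\rho(G)\subseteq(x)G$, so $G=0$, and the Claim is proved.

By the Claim, $\iota$ is injective. If its image contained $1$, then $B$ would equal $k$. In that case
$A=P$ and $W=0$, a contradiction. So $\iota$ is a frame.

As a $P$-module, $A$ is a direct sum of shifts of $P$ and of the $E_i$. Each summand is generated in a
single degree, so it is equal to its own associated graded module. Therefore the kernel of the natural
surjection $B\otimes P\to\gr_{(x)}A$ is generated by the relations of the summands $E_i$. That is, the
kernel is $Q$. Finally, $\gr_{(x)}A$ is the flat limit at $t=0$ of the images of $A$ under the
substitutions $x_l\mapsto tx_l$. It has the same data as $A$, by Proposition~\ref{model}.
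\end{proof}

\begin{cor}\label{reduction}
A graded Artinian quotient $B\neq 0$ of $R$ is an Artinian reduction of a $d$-dimensional Buchsbaum algebra
with cohomology $b_0,\ldots,b_{d-1}$ if and only if $s_j=0$ for $j\leq 0$ and $s_j\leq\dim_k(\soc B)_j$ for
$j>0$.
\end{cor}

\begin{proof}
The condition says exactly that $B$ admits a frame.
\end{proof}

\begin{rem}\label{credit}
The necessity in Corollary~\ref{reduction} is Theorem 2.2 of \cite{NS}. The decomposition in the Claim is
an instance of Goto's structure theorem for maximal Buchsbaum modules \cite{Go3}. Goto also proved that
the associated graded ring of a parameter ideal in a Buchsbaum ring is Buchsbaum \cite{Go2}. We gave a
direct argument because we need a decomposition that is compatible with the socle. The models with
$\iota(W)=\NN B$ are idealizations of the kind used in \cite{Go1}. For those, the cohomology determines the
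embedding dimension and the Hilbert function.
\end{rem}

\section{Hilbert functions, Betti numbers and connectedness}

We can now characterize the numerical data. The polynomials $g$ and $s$ are those of Notation~\ref{data}.

\begin{thm}\label{main}
Let $H,b_0,\ldots,b_{d-1}$ be numerical data. They are the data of a $d$-dimensional Buchsbaum quotient of
a polynomial ring in $c+d$ variables if and only if the following conditions hold:
\begin{enumerate}
\item $g(z)$ is a polynomial with non-negative coefficients, and $g_0=1$;
\item $s_j=0$ for $j\leq 0$;
\item $g_{j+1}+s_{j+1}\leq g_j\mac{j}$ for all $j\geq 0$.
\end{enumerate}
In particular, the data of the arithmetically Buchsbaum subschemes of $\PP^{c+d-1}$ of codimension $c$ are
those that satisfy {\rm (1), (2), (3)} and $b_0=0$.
\end{thm}

\begin{proof}
Suppose that the data come from a Buchsbaum algebra. By Theorem~\ref{degen}, they come from a model
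$A(B,\iota)$. Write $B=R/J'$ and $B/\iota(W)=R/J$. These algebras have Hilbert series $g+s$ and $g$, which
gives (1) and (2). As $\iota(W)$ lies in the socle, $R_1J_j\subseteq J'_{j+1}$. Now Macaulay's theorem
gives (3).

Conversely, assume the three conditions. By induction on $j$, they imply $g_j+s_j\leq\dim_kR_j$. Let
$L'_j\subseteq L_j\subseteq R_j$ be the lexicographic segments of codimensions $g_j+s_j$ and $g_j$. The
space $R_1L_j$ is the segment of codimension $g_j\mac{j}$, so (3) says that $R_1L_j\subseteq L'_{j+1}$.
Hence $L=\bigoplus L_j$ and $L'=\bigoplus L'_j$ are proper ideals of finite colength, with
$$\NN L\subseteq L'\subseteq L.$$
The quotient $L/L'$ lies in the socle of $R/L'$, and has Hilbert series $s(z)$. Any graded isomorphism
$\iota:W\to L/L'$ is therefore a frame. By Proposition~\ref{model}, $A(R/L',\iota)$ has the required data.
\end{proof}

We call $A(R/L',\iota)$ a {\em lexicographic model} of the data.

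\begin{rem}
Let $c=2$, and let $\alpha$ denote the initial degree of an ideal. For a Buchsbaum algebra $S/I$ we
recover the bound
$$\sum_{i<d}\binom{d}{i}\dim_kH^i_\MM(S/I)\leq\alpha(I),$$
which for curves is due to Amasaki \cite{A}. Indeed, the left side is $\dim_kJ/J'$. This is at most the
number of generators of $J$, hence at most $\alpha(J)+1$. The ideal of the model has the same Hilbert
function as $I$, and it is generated by $J'$ and by forms of degree larger than $\alpha(J)$. So either
$\alpha(I)>\alpha(J)$, or $\alpha(I)=\alpha(J)$ and $J'$ contains a minimal generator of $J$.
\end{rem}

For an $S$-module $M$, let $\beta^S_M(u,z)=\sum_{q,j}\dim_k\Tor^S_q(M,k)_j\,u^qz^j$. We use the same
notation over $R$, and we compare such polynomials coefficient by coefficient.

\begin{thm}\label{betti}
Let $A$ be a Buchsbaum algebra, and let $L'\subset R$ be the lexicographic ideal with $H_{R/L'}=g+s$. Then
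$$\beta^S_A(u,z)\leq\beta^R_{R/L'}(u,z)+(1+uz)^c\sum_{i<d}b_i(z)\sum_{p=i+1}^d\binom{d}{p}u^{p-i}z^p.$$
Equality holds for the lexicographic models. Hence they have the largest graded Betti numbers among all
Buchsbaum algebras with the same data.
\end{thm}

\begin{proof}
We first compute the Betti numbers of a model $A(B,\iota)$. Splicing the truncated Koszul complexes onto
$B\otimes P$ gives a resolution $\FF$ of the model by $S$-modules, with
$$\FF_0=B\otimes P,\qquad \FF_q=\bigoplus_{i<d}T_i\otimes K_{i+q}\quad(q\geq 1).$$
Here $\NN$ acts as zero on $\FF_q$ for $q\geq 1$, and $\FF_1\to\FF_0$ is $S$-linear because $\iota$ takes
values in the socle. Every $\FF_q$ is free over $P$. So $\Tor^S(A(B,\iota),k)$ is the homology of the
tensor product of $\FF/(x)\FF$ with the Koszul complex on $y_1,\ldots,y_c$. The differentials of
$\FF/(x)\FF$ vanish. Its terms are $B$ and, for $q\geq 1$, the $R$-modules
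$\bigoplus_iT_i\otimes\Lambda^{i+q}U$, which are killed by $\NN$. Since $\beta^R_k=(1+uz)^c$, we find
$$\beta^S_{A(B,\iota)}(u,z)=\beta^R_B(u,z)+(1+uz)^c\sum_{i<d}b_i(z)\sum_{p=i+1}^d\binom{d}{p}u^{p-i}z^p.$$
This proves the statement on equality.

An arbitrary $A$ degenerates to a model $A(B,\iota)$ with $H_B=g+s$. Semicontinuity gives
$\beta^S_A\leq\beta^S_{A(B,\iota)}$, and Theorem~\ref{bhp} gives $\beta^R_B\leq\beta^R_{R/L'}$.
\end{proof}

The homogeneous ideals $I\subset S$ with $H_{S/I}=H$ are the points of a projective scheme
$\mathrm{Hilb}^H(S)$.

\begin{thm}\label{conn}
The Buchsbaum algebras with given numerical data form a connected subset of $\mathrm{Hilb}^H(S)$. In
particular, the arithmetically Buchsbaum subschemes of a projective space with given Hilbert function and
deficiency modules form a connected subset of the Hilbert scheme.
\end{thm}

\begin{proof}
We may assume that the data satisfy the conditions of Theorem~\ref{main}. The group of changes of
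coordinates is connected. So, by Theorem~\ref{degen}, every point of the subset is joined within it to a
model. It remains to connect the models.

Let $Z\subseteq\mathrm{Hilb}^g(R)$ be the closed set of the ideals $J$ that have at least $s_j$ minimal
generators of degree $j$, for every $j$. For $J\in Z$, the chain of Theorem~\ref{bhp} stays in $Z$ and ends
at the lexicographic ideal. Hence $Z$ is connected.

Let $Z'$ be the projective set of the pairs $(J,J')$ with $J\in Z$, $\NN J\subseteq J'\subseteq J$ and
$H_{J/J'}=s$. The fibers of $Z'\to Z$ are non-empty products of Grassmannians, so $Z'$ is connected. The
graded isomorphisms $\iota:W\to J/J'$ form a locally trivial bundle $Z''\to Z'$ with fiber
$\prod_jGL_{s_j}$. Thus $Z''$ is connected too.

Give $Z''$ its reduced structure. The algebras $A(R/J',\iota)$ form a family of quotients of $S$ over
$Z''$, with constant Hilbert function. They define a morphism $Z''\to\mathrm{Hilb}^H(S)$, whose image is
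the set of all models with the given data. This proves the first statement. The second follows by mapping
$\mathrm{Hilb}^H(S)$ to the Hilbert scheme.
\end{proof}

\section{The general hyperplane section of a Buchsbaum curve}

In this section $d=2$. A {\em curve} is a locally Cohen-Macaulay subscheme $C\subset\PP^{c+1}$ of pure
dimension one, possibly degenerate. It is arithmetically Buchsbaum exactly when its deficiency module
$\M_C=H^1_\MM(S/I_C)$ is killed by $\MM$ (see \cite{M}, Chapter 3). The {\em deficiency} of $C$ is
$\dim_k\M_C$.

\begin{cor}\label{curves}
Let $(h_j)_{j\geq 0}$ and $(r_j)_{j\in\mathbf{Z}}$ be finitely supported sequences of non-negative
integers, with $h_0=1$. The following are equivalent:
\begin{itemize}
\item there is an arithmetically Buchsbaum curve $C\subset\PP^{c+1}$ with $\dim_k(\M_C)_j=r_j$ for all
$j$, whose general hyperplane section has $h$-vector $h$;
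\item $r_j=0$ for $j<0$, and for all $j\geq 0$ we have $r_j\leq h_{j+1}$ and
\begin{equation}\label{ineq}
h_{j+1}+r_j\leq(h_j-r_{j-1})\mac{j}.
\end{equation}
\end{itemize}
\end{cor}

\begin{proof}
Let $C$ be arithmetically Buchsbaum, $A=S/I_C$, and let $X$ be the section of $C$ by a general linear form
$\ell$. Since $\ell\M_C=0$, the kernel of the map from $A/\ell A$ onto the coordinate ring of $X$ is
$\M_C(-1)$. Hence
$$(1-z)^2H_A(z)=h(z)+z(1-z)r(z).$$
We have $b_0=0$, $b_1=r$ and $e_1(z)=2z-z^2$. Therefore
\begin{equation}\label{dictionary}
g_j=h_j-r_{j-1},\qquad s_j=2r_{j-1},
\end{equation}
and the statement is the case $d=2$, $b_0=0$ of Theorem~\ref{main}.
\end{proof}

\begin{ex}
Let $c=3$ and $h=(1,3,3,1)$, the $h$-vector of a complete intersection of three quadrics. Only $r_1$ and
$r_2$ can be non-zero, and the conditions reduce to $r_1\leq 3$, $r_2\leq 1$ and $1+r_2\leq(3-r_1)\mac{2}$.
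The pairs $(r_1,r_2)$ that occur for Buchsbaum curves in $\PP^4$ are $(0,0)$, $(1,0)$, $(2,0)$, $(0,1)$
and $(1,1)$.
\end{ex}

The inequality (\ref{ineq}) ties together two consecutive components of $\M_C$. Bounds that treat each
degree separately cannot detect this.

\begin{ex}\label{counter}
Let $c=2$, and consider the degree matrix
$$\left(\begin{array}{rrrr}1&2&3&3\\0&1&2&2\\-1&0&1&1\end{array}\right).$$
It corresponds to generators of degrees $5,4,3,3$ and syzygies of degrees $6,5,4$, so $h=(1,2,3,2,1)$.
Proposition 4.20 of \cite{G} gives the bounds $r_2\leq 1$ and $r_3\leq 1$. If both were attained,
(\ref{ineq}) for $j=3$ would read $2\leq 1\mac{3}=1$. Thus Theorem 4.30 of \cite{G}, which asserts that the
bounds can be attained simultaneously, does not hold for this matrix. (We refer to the 2003 preprint.)
\end{ex}

\begin{cor}\label{bound}
Let $j\geq 1$ and $\nu=\left\lfloor\frac12\binom{j+c-1}{c-1}\right\rfloor$. An arithmetically Buchsbaum
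curve in $\PP^{c+1}$ of degree at most $\binom{j+c-1}{c}+\nu$ has deficiency at most $\nu$. There is a
curve with exactly this degree and this deficiency.
\end{cor}

\begin{proof}
Let $C$ have deficiency $r(1)>\nu$, and let $L$ be the lexicographic ideal with $H_{R/L}=g$. By
(\ref{dictionary}), its colength is $\deg C-r(1)<\binom{j+c-1}{c}$. A homogeneous ideal of $R$ whose
colength is at most that of $\NN^j$ needs no more generators than $\NN^j$ (see \cite{ERV}). Hence
$$2r(1)=s(1)\leq\dim_kL/\NN L\leq\binom{j+c-1}{c-1},$$
a contradiction. For the last statement, apply Theorem~\ref{main} with $g=H_{R/\NN^j}$, $b_0=0$ and
$b_1=\nu z^{j-1}$.
\end{proof}

For fixed $c\geq 2$, the largest deficiency in degree at most $\delta$ is therefore asymptotic to
\begin{equation}\label{asym}
\frac{(c!\,\delta)^{(c-1)/c}}{2\,(c-1)!}.
\end{equation}

\section{Can the schemes be reduced, or smooth?}

Every Cohen-Macaulay $h$-vector comes from a reduced union of linear spaces (see \cite{H}, \cite{GMR}).
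The corresponding statement for Buchsbaum schemes is false.

\begin{ex}\label{surface}
Let $c=d=3$, $g=1$, $b_0=b_1=0$ and $b_2=z^{-1}$. Then $s=3z$, and Theorem~\ref{main} applies. A scheme
with these data is a locally Cohen-Macaulay surface of degree $3$ that spans $\PP^5$. It is connected,
since $b_1=0$, and hence connected in codimension one. A reduced surface of degree $3$ that is connected in
codimension one spans at most a $\PP^4$. So no scheme with these data is reduced.
\end{ex}

We return to curves, so $d=2$, and we assume $c\geq 2$. We start from Hartshorne's lifting of monomial
ideals \cite{H}. For $1\leq l\leq c$, choose distinct elements $\ell_{l,0},\ell_{l,1},\ldots$ of $P_1$. To
a monomial $w=y_1^{w_1}\cdots y_c^{w_c}$ attach a form and a line
$$F_w=\prod_{l=1}^c\ \prod_{i<w_l}(y_l-\ell_{l,i}),\qquad
\Lambda_w=\{y_l=\ell_{l,w_l}\ \mbox{for all }l\}\subset\PP^{c+1}.$$
We identify the coordinate ring of each line with $P$. The restriction of $F_w$ to $\Lambda_v$ is non-zero
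exactly when $w$ divides $v$.

Let $J\subset R$ be a proper monomial ideal of finite colength, and let $Y=\bigcup_{v\notin J}\Lambda_v$.
Consider the quotient of $S$ by the forms $F_w$, where $w$ runs over the minimal generators of $J$. It is
generated over $P$ by $\dim_kR/J$ elements, and it maps onto $S/I_Y$, which has that rank. So these forms
generate $I_Y$, and $Y$ is arithmetically Cohen-Macaulay with Artinian reduction $R/J$.

We create cohomology by adding to $Y$ some lines $\Lambda_v$ with $v$ one step beyond the generators of
$J$. For $v\in J$, let $N_v\subset P$ be the restriction of $I_Y$ to $\Lambda_v$.

\begin{lemma}\label{add}
Let $\V$ be a finite set of monomials of $J$. Assume that
\begin{enumerate}
\item for each $v\in\V$, $N_v=G_v\cdot(x_1,x_2)$ for a non-zero form $G_v$ of degree $\deg v-2$;
\item the restriction map $I_Y\to\bigoplus_{v\in\V}N_v$ is surjective.
\end{enumerate}
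Then $C=Y\cup\bigcup_{v\in\V}\Lambda_v$ is arithmetically Buchsbaum, with
$\M_C=\bigoplus_{v\in\V}k(2-\deg v)$ and $g=H_{R/J}$.
\end{lemma}

\begin{proof}
The kernel of the restriction map is $I_C$, so we have an exact sequence of $S$-modules
\begin{equation}\label{seq}
0\lra\bigoplus_{v\in\V}N_v\lra S/I_C\lra S/I_Y\lra 0.
\end{equation}
Here $S/I_Y$ has depth $2$, and $N_v\cong E_1(2-\deg v)$ as a $P$-module. Taking local cohomology and
Hilbert series gives the result.
\end{proof}

\begin{thm}\label{lines}
Let $h$ and $r$ satisfy the conditions of Corollary~\ref{curves}. Assume that whenever $r_j>0$, the two
sides of {\rm (\ref{ineq})} differ by at least $\binom{j+c-1}{c-2}-1$. Then the curve can be chosen to be a
reduced union of lines.
\end{thm}

The margin is zero for $c=2$. In general it has order $j^{c-2}$, while the sides of (\ref{ineq}) can have
order $j^{c-1}$.

\begin{proof}
Let $J$ be the lexicographic ideal with $H_{R/J}=g$, where $g$ is given by (\ref{dictionary}). Fix $j$ with
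$r_j>0$. The minimal generators of $J$ of degree $j+1$ form an interval in the lexicographic order. By
assumption, their number is
$$g_j\mac{j}-g_{j+1}\geq 2r_j+\binom{j+c-1}{c-2}-1.$$
Group them according to the exponents of $y_1,\ldots,y_{c-2}$. There are at most $\binom{j+c-1}{c-2}$
groups, and two consecutive members of a group have the form $uy_{c-1},uy_c$. Pairing consecutive members
leaves out at most one generator in each group. So we can choose $r_j$ disjoint pairs
$\{uy_{c-1},uy_c\}$ of generators of degree $j+1$. Do this for each $j$, and let $\V$ be the set of the
corresponding monomials $v=uy_{c-1}y_c$.

Let $v\in\V$ have degree $j+2$. We claim that every minimal generator of $J$ that divides $v$ has degree
$j+1$. Certainly $v$ is not itself a minimal generator. If a generator of degree at most $j$ divided $v$,
then the lexicographically largest divisor of $v$ of degree $j$ would lie in $J$. But that monomial divides
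$v/y_c$, which is a minimal generator. This proves the claim.

Many generators may divide $v$, and for general $\ell_{l,i}$ condition (1) of Lemma~\ref{add} would fail.
We make a special choice. Take distinct scalars $a_0,a_1,\ldots$, and put
$$\ell_{l,i}=a_ix_1\quad(l<c),\qquad \ell_{c,i}=a_ix_2.$$
Let $G_v=x_1^{j+1-v_c}x_2^{v_c-1}$. On $\Lambda_v$, the form $F_{v/y_c}$ is a non-zero scalar multiple of
$x_1G_v$. For every $l<c$ with $v_l>0$, the form $F_{v/y_l}$ is a non-zero scalar multiple of $x_2G_v$.
Since $v/y_c$ and $v/y_{c-1}$ are generators, condition (1) holds.

By the claim, the generators of $I_Y$ of degree $j+1$ vanish on $\Lambda_v$ for all $v\in\V$ of degree
other than $j+2$. Their restrictions to the remaining lines are recorded by a scalar matrix. Its columns
are indexed by the generators of $J$ of degree $j+1$, and its rows by the elements $x_1G_v,x_2G_v\in N_v$.
The row of $x_1G_v$ is non-zero only in the column $v/y_c$. The lexicographically largest column in which
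the row of $x_2G_v$ is non-zero is $v/y_{c-1}$. These leading columns are all distinct, because the chosen
pairs are disjoint. Hence the rows are linearly independent, and the image of $I_Y$ contains all the
generators of $\bigoplus N_v$. So condition (2) holds, and Lemma~\ref{add} gives the required curve.
\end{proof}

Taking $g=H_{R/\NN^j}$, we see that (\ref{asym}) is also the asymptotic maximum for reduced curves. The
curves above need not be locally complete intersections. To reach smooth curves, we build nodal ones at the
cost of a constant factor, and then apply a general link, as in \cite{PS}.

\begin{thm}\label{smooth}
For all $c\geq 2$ and $m\geq 1$ there is a smooth, connected, arithmetically Buchsbaum curve in $\PP^{c+1}$
of degree less than $(2m+1)^c$ and deficiency $\binom{m+c-2}{c-1}$. Hence, for fixed $c$, the largest
deficiency of a smooth, connected, arithmetically Buchsbaum curve of degree at most $\delta$ has order
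$\delta^{(c-1)/c}$.
\end{thm}

\begin{proof}
Give weight $2$ to $y_1,\ldots,y_{c-2}$ and weight $1$ to $y_{c-1},y_c$. Let $J$ be spanned by the
monomials of weight at least $2m-1$. Let $\V$ consist of the monomials $v$ of weight $2m$ with $v_{c-1}$
and $v_c$ odd. There are $\binom{m+c-2}{c-1}$ of them. Choose the $\ell_{l,i}$, for $i\leq 2m$, so that the
differences $\ell_{l,i}-\ell_{l,i'}$ with $i<i'$ are pairwise non-proportional.

The only minimal generators of $J$ that divide $v\in\V$ are $v/y_{c-1}$ and $v/y_c$. On $\Lambda_v$ we have
$$F_{v/y_l}=F_v/(\ell_{l,v_l}-\ell_{l,v_l-1}),\qquad l=c-1,c,$$
and the two denominators are independent. This gives condition (1) of Lemma~\ref{add}. By the parity
condition, no generator divides two elements of $\V$, which gives condition (2). We obtain a Buchsbaum
curve $C$ with the required deficiency, and $(\M_C)_t=0$ for $t>2m-2$. By (\ref{seq}), $S/I_C$ has
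regularity at most $2m-1$, so $I_C$ is generated in degrees at most $2m$.

Over any point $(x_1:x_2)$ of $\PP^1$, at most one of the differences $\ell_{l,i}-\ell_{l,i'}$ vanishes.
Hence no three lines of $C$ are concurrent. So $C$ has only nodes, and its conormal sheaf is locally free
of rank $c$.

Let $f_1,\ldots,f_c\in I_C$ be general forms of degree $2m+1$. At every point $p$ of $\PP^{c+1}$, the forms
of that degree in $I_C$ map onto $\I_{C,p}/\MM_p^2\,\I_{C,p}$. The usual dimension count then shows that the
$f_i$ cut out a smooth curve away from $C$. Along $C$, they define a square matrix, with respect to a local
basis of the conormal sheaf, whose first-order jet at any given point is arbitrary. For its determinant,
vanishing at a given node is a condition of codimension one, and vanishing twice at a given smooth point
is a condition of codimension two. So the determinant has only simple zeros, at smooth points of $C$.

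Away from these zeros, the $f_i$ generate $\I_C$ near $C$. At a zero $p$ the matrix has rank $c-1$, so
$c-1$ of the $f_i$ define a surface that is smooth at $p$. On this surface the remaining form is a product
$f'f''$, where $f'$ is a local equation of $C$ and $f''|_C$ has a simple zero at $p$. It follows that the
complete intersection of the $f_i$ is $C\cup D$, where $D$ is a smooth curve with no component in common
with $C$.

By liaison (\cite{M}, Theorem 5.3.1), $\M_D$ is a shift of the dual of $\M_C$, with $(\M_D)_t$ dual to
$(\M_C)_{2mc-2-t}$. Thus $D$ is arithmetically Buchsbaum, with the same deficiency as $C$. Since
$2mc-2>2m-2$, we have $(\M_D)_0=0$, so $D$ is connected. Its degree is $(2m+1)^c-\deg C$. The last
statement of the theorem follows, in view of the upper bound (\ref{asym}).
\end{proof}

\begin{thebibliography}{GMR}

\bibitem[A]{A} M. Amasaki, On the structure of arithmetically Buchsbaum curves in $\PP^3_k$,
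Publ. Res. Inst. Math. Sci. 20 (1984), 793--837.

\bibitem[B]{B} A. M. Bigatti, Upper bounds for the Betti numbers of a given Hilbert function,
Comm. Algebra 21 (1993), 2317--2334.

\bibitem[BM]{BM} G. Bolondi and J. Migliore, Buchsbaum liaison classes, J. Algebra 123 (1989), 426--456.

\bibitem[BK]{BK} J. Browder and S. Klee, A classification of the face numbers of Buchsbaum simplicial
posets, Math. Z. 277 (2014), 937--952.

\bibitem[BH]{BH} W. Bruns and J. Herzog, {\em Cohen-Macaulay rings}, Cambridge University Press, 1993.

\bibitem[C]{C} M.-C. Chang, Characterization of arithmetically Buchsbaum subschemes of codimension 2 in
$\PP^n$, J. Differential Geom. 31 (1990), 323--341.

\bibitem[ERV]{ERV} J. Elias, L. Robbiano and G. Valla, Number of generators of ideals,
Nagoya Math. J. 123 (1991), 39--76.

\bibitem[GMR]{GMR} A. V. Geramita, P. Maroscia and L. G. Roberts, The Hilbert function of a reduced
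$k$-algebra, J. London Math. Soc. 28 (1983), 443--452.

\bibitem[G]{G} E. Gorla, The general hyperplane section of a curve, arXiv:math/0309189 (2003).

\bibitem[Go1]{Go1} S. Goto, On Buchsbaum rings, J. Algebra 67 (1980), 272--279.

\bibitem[Go2]{Go2} S. Goto, On the associated graded rings of parameter ideals in Buchsbaum rings,
J. Algebra 85 (1983), 490--534.

\bibitem[Go3]{Go3} S. Goto, Maximal Buchsbaum modules over regular local rings and a structure theorem for
generalized Cohen-Macaulay modules, Adv. Stud. Pure Math. 11 (1987), 39--64.

\bibitem[H]{H} R. Hartshorne, Connectedness of the Hilbert scheme, Publ. Math. IH\'ES 29 (1966), 5--48.

\bibitem[Hu]{Hu} H. A. Hulett, Maximum Betti numbers of homogeneous ideals with a given Hilbert function,
Comm. Algebra 21 (1993), 2335--2350.

\bibitem[M]{M} J. Migliore, {\em Introduction to liaison theory and deficiency modules},
Progr. Math. 165, Birkh\"auser, 1998.

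\bibitem[Mu]{Mu} S. Murai, Face vectors of two-dimensional Buchsbaum complexes,
Electron. J. Combin. 16 (2009), R68.

\bibitem[N]{N} U. Nagel, Characterization of some projective subschemes by locally free resolutions,
arXiv:math/0212217.

\bibitem[NS]{NS} I. Novik and E. Swartz, Socles of Buchsbaum modules, complexes and posets,
Adv. Math. 222 (2009), 2059--2084.

\bibitem[Pa]{Pa} K. Pardue, Deformation classes of graded modules and maximal Betti numbers,
Illinois J. Math. 40 (1996), 564--585.

\bibitem[PS]{PS} C. Peskine and L. Szpiro, Liaison des vari\'et\'es alg\'ebriques I,
Invent. Math. 26 (1974), 271--302.

\bibitem[SV]{SV} J. St\"uckrad and W. Vogel, {\em Buchsbaum rings and applications}, Springer, 1986.

\end{thebibliography}

\end{document}
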